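\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{Ass}{Assumptions}
\renewcommand{\theAss}{A\arabic{Ass}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\langle x\rangle}
\newcommand{\csi}{\langle\xi\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\singsupp}{sing\,supp}

\title{Trace Formula for\\ Operators on Manifolds with Cylindrical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
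\keywords{Wave trace, $SG$-calculus, manifold with cylindrical ends, inverse spectral problem}
\subjclass[2020]{Primary: 58J50; Secondary: 58J40, 58J53, 35P20}

\begin{document}

\begin{abstract}
We prove a trace formula for positive elliptic $SG$-classical operators of order $(1,1)$ on manifolds with cylindrical ends. The singularities of the wave trace lie at the periods of three Hamiltonian flows, one for each component of the principal symbol. Two of the flows contribute as on a closed manifold. A clean family of closed orbits of the third one contributes an oscillatory integral of a different kind. This may produce a logarithmic singularity, a singularity with a Bessel coefficient, a non-conormal singularity of Voronoi type, or no singularity at all. As an application, on a class of manifolds with negatively curved cross-section, the spectrum of a Schr\"odinger operator determines the full expansion at infinity of its confining potential, hence the potential itself when it is real analytic.
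\end{abstract}

\maketitle

\section*{Introduction}

This paper establishes the analogue of the Duistermaat--Guillemin trace formula for $SG$-classical operators on manifolds with cylindrical ends. We consider operators whose two orders are equal, the case in which the leading pole of the zeta function is double and the Weyl formula contains a logarithm. The trace formula connects the eigenvalues with the closed orbits at infinity, and it is precise enough to solve an inverse spectral problem.

On $\R^n$, the class $L^{m_1,m_2}$ consists of the pseudodifferential operators with symbols in $SG^{m_1,m_2}$, that is, such that
\[
|\partial_\xi^\alpha\partial_x^\beta f(x,\xi)|\le C_{\alpha\beta}\csi^{m_1-|\alpha|}\x^{m_2-|\beta|}.
\]
It goes back to C.~Parenti \cite{Pa} and H.O.~Cordes \cite{Co}, and was transferred to non-compact manifolds by E.~Schrohe \cite{Sc} and, as the scattering calculus, by R.~Melrose \cite{Me}. The principal symbol of a classical operator $P$ has three components $p_\psi$, $p_e$, $p_{\psi e}$. They describe $P$ for large $\xi$, for large $x$, and at the \emph{corner}, where both are large. Let $P$ be positive and elliptic of order $(1,1)$, with eigenvalues $\lambda_j$; operators of order $(m,m)$ are included by taking the $m$-th root. Examples are $\x^{1/2}\langle D\rangle\x^{1/2}$ on $\R^n$, and $\sqrt{\Delta+V}$ on an asymptotically cylindrical manifold, with $V$ growing exponentially.

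The counting function of $P$ grows like $\lambda^n\log\lambda$, by results of L.~Maniccia and P.~Panarese \cite{MP} and F.~Nicola \cite{Ni}. U.~Battisti and S.~Coriasco \cite{BC} expressed the leading coefficient through a Wodzicki residue $\TR$ and found the second term. S.~Coriasco and M.~Doll \cite{CD} obtained the remainder $O(\lambda^{n-1}\log\lambda)$ by describing the singularity at $t=0$ of the wave trace
\[
w(t)=\sum_j e^{-it\lambda_j}.
\]
On a closed manifold the other singularities of $w$ are governed by closed geodesics, as shown by Y.~Colin de Verdi\`ere \cite{CdV}, J.~Chazarain \cite{Ch}, and J.J.~Duistermaat and V.~Guillemin \cite{DG}. Much of inverse spectral theory rests on this fact. To our knowledge, these singularities have not been determined for $SG$-operators. The propagation theorems of \cite{CM,CD} do not even locate them: they involve a flow on the compactified phase space for which every $t$ is a period, see Remark \ref{rem:corner}.

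We prove in Theorem \ref{thm:poisson} that
\[
\singsupp w\subset\{0\}\cup\cT_\psi\cup\cT_e\cup\cT_{\psi e},
\]
where $\cT_\bullet$ is the set of periods of the Hamiltonian flow of $p_\bullet$ on the non-compactified phase space. Theorem \ref{thm:trace} then computes
\[
I(\lambda)=\sum_j\varrho(\lambda-\lambda_j)
\]
modulo $O(\lambda^{-\infty})$, when $\widehat\varrho$ is supported near a period $T$ with clean fixed point sets. The new terms come from $p_{\psi e}$, whose closed orbits are never isolated, since $p_{\psi e}$ is invariant under dilations. Their contribution depends on the rates $|x|^{-k}$ and $|\xi|^{-l}$ at which $p_\psi$ and $p_e$ approach $p_{\psi e}$, and on the integrals $a$ and $b$ of the two leading corrections along the orbit. For a family consisting of one orbit and its dilates, with $ab\ne0$, Theorem \ref{thm:asym} gives in particular the following leading terms:
\begin{equation*}
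\begin{aligned}
&C\,\lambda^{1/2}\log\lambda\; e^{iT\lambda} &&\text{for } 1/k+1/l<1,\\
&C\,K_0\big(2\sqrt{ia}\sqrt{ib}\big)\,\lambda^{1/2}e^{iT\lambda} &&\text{for } k=l=2,\\
&C\,\lambda^{1/4}e^{i(T\lambda\mp2\sqrt{ab\lambda})} &&\text{for } k=l=1,\ ab>0,\\
&O(\lambda^{-\infty}) &&\text{for } k=l=1,\ ab<0.
\end{aligned}
\end{equation*}
Here $K_0$ is the Macdonald function. The last two lines describe operators with no special vanishing at the corner. The third has the oscillation and the exponent $1/4$ of Voronoi's formula in the divisor problem \cite{Vo}. The fourth shows that a non-degenerate closed orbit can be stably invisible in the spectrum.

There are two applications. Theorem \ref{thm:model} finds the singular support, and the leading singularities at non-zero times, for the model operator of \cite{CD}. Theorem \ref{thm:inverse} shows that, under geometric hypotheses on the metric, two isospectral operators $\Delta+V$ and $\Delta+\widetilde V$ have potentials which agree to infinite order at infinity. Real analytic confining potentials are therefore determined by the eigenvalues, with no assumption of symmetry or smallness.

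Some ideas used below have precedents in other settings. J.~Wunsch \cite{Wu} proved a Poisson relation for harmonic oscillators on scattering manifolds, and singularities with phases of order $\sqrt\lambda$ were found for perturbed harmonic oscillators in \cite{DGW,DZ}. The reduction of the action to a family of closed orbits is as in A.~Weinstein \cite{We}, and integrals over weakly perturbed families appear in the physics literature, see S.~Creagh \cite{Cr}. The last step of Theorem \ref{thm:inverse} follows V.~Guillemin and D.~Kazhdan \cite{GK}. Expansions at infinity were recovered from scattering data, rather than from eigenvalues, by M.~Joshi and A.~S\'a Barreto \cite{JS}. We do not treat systems or operators with unequal orders.

Section \ref{sec:flows} introduces the three flows and a two-parameter rescaling which joins them. In Section \ref{sec:poisson} we write $I(\lambda)$ as an integral of semiclassical traces and deduce the Poisson relation. Section \ref{sec:trace} contains the trace formula, and Section \ref{sec:inverse} the applications.

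\section{Hamiltonian flows of $SG$-classical operators}\label{sec:flows}

Let $M$ be the interior of a compact connected $n$-dimensional manifold with boundary $Y$. In \cite{BC} the components of $Y$ are spheres; here $Y$ is arbitrary. Put $\mathcal C=(0,\infty)_r\times Y$ and identify the ends of $M$ with $\{r>1\}$, where $1/r$ defines the boundary. In the variable $s=\log r$, $\mathcal C$ is the cylinder $\R\times Y$.

A \emph{conic chart} is a map $(r,y)\mapsto x=r\,\iota(y)\in\R^n$, with $\iota$ a diffeomorphism of an open subset of $Y$ onto an open subset of $\mathbb S^{n-1}$. Changes of conic charts are homogeneous of degree one. Hence $x$ and $\xi$ can be multiplied by positive numbers in an invariant way on $T^*\mathcal C$. In particular we have the symplectic \emph{dilations}
\[
D_u(x,\xi)=(ux,\xi/u),\qquad u>0,
\]
generated by the function $\sigma=x\cdot\xi$.

\begin{Def}
A symbol $f\in SG^{m_1,m_2}$ is \emph{classical} if $\csi^{-m_1}\x^{-m_2}f$ extends smoothly to the product of the radial compactifications of $\R^n_x$ and $\R^n_\xi$. We denote by $f_{i,j}$ its component of degree $i$ in $\xi$ and $j$ in $x$, and put $f_{\psi e}=f_{m_1,m_2}$. The class $L^{m_1,m_2}_\cl(M)$ consists of the operators on half-densities which are classical pseudodifferential operators of order $m_1$ on compact sets, have classical symbols of order $(m_1,m_2)$ in conic charts, and have smooth, rapidly decreasing kernels outside any conic neighbourhood of the diagonal.
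\end{Def}

We refer to \cite{BC,CD,Me} for the calculus. Smoothing operators are those with Schwartz kernels in the class of rapidly decreasing smooth functions.

\begin{Ass}\label{A1}
\begin{enumerate}
\item $P\in L^{1,1}_\cl(M)$ is a scalar operator;
\item $P$ is elliptic;
\item $P$ is selfadjoint and positive.
\end{enumerate}
\end{Ass}

Then $P$ has discrete spectrum and $P^{-n-1}$ is trace class. Complex powers of positive elliptic classical operators are classical \cite{MSS,BC,CD}. As on a closed manifold, Weyl symbols of operators on half-densities are invariant up to two orders. We can therefore fix a real classical symbol $p$ on $T^*M$ which agrees with the local Weyl symbols of $P$ modulo $SG^{-1,-1}$. Its leading parts are $p_\psi$ on $T^*M\setminus0$, homogeneous of degree one in $\xi$; $p_e$ on $T^*\mathcal C$, homogeneous of degree one in $x$; and $p_{\psi e}=p_{1,1}$ on $T^*\mathcal C\setminus0$.

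For a classical symbol $f$ of order $(m_1,m_2)$ and $\eps=(\eps_1,\eps_2)$, set
\[
f^\eps(x,\xi)=\eps_1^{m_2}\eps_2^{m_1}f(x/\eps_1,\xi/\eps_2),\qquad q_\eps=p^\eps.
\]

\begin{Lem}\label{lem:scale}
The function $f^\eps$ extends smoothly to $\eps\in[0,\infty)^2$, on the set where $r>\eps_1$ and $(\eps_2,\xi)\ne0$. Its Taylor series at $\eps=0$ is $\sum\eps_1^i\eps_2^jf_{m_1-j,m_2-i}$. Moreover,
\begin{gather}
q_\eps\circ D_u=q_{(\eps_1/u,\,u\eps_2)},\label{eq:equiv}\\
q_{(0,0)}=p_{\psi e},\qquad q_{(\eps_1,0)}=p_\psi\circ D_{1/\eps_1},\qquad q_{(0,\eps_2)}=p_e\circ D_{\eps_2}.\label{eq:faces}
\end{gather}
Where $r/\eps_1$ is large, $q_\eps\asymp r(\eps_2^2+|\xi|^2)^{1/2}$, and $|\dot r|\le C_0r$ along the flow of $q_\eps$.
\end{Lem}

\begin{proof}
View the radial compactification as a hemisphere. By definition, $f^\eps$ is the product of $|(\eps_1,x)|^{m_2}|(\eps_2,\xi)|^{m_1}$ and a smooth function of the unit vectors in the directions $(\eps_1,x)$ and $(\eps_2,\xi)$. This gives the smoothness. The formulae follow from homogeneity, and the last assertions from ellipticity and the bound $|\partial_\xi p|\le C\x$.
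\end{proof}

\begin{Def}
For $\bullet\in\{\psi,e,\psi e\}$, let $\Phi^\bullet_t$ be the Hamiltonian flow of $p_\bullet$, and put
\[
Z_\bullet(T)=\{z\colon p_\bullet(z)=1,\ \Phi^\bullet_T(z)=z\},\qquad \cT_\bullet=\{T\ne0\colon Z_\bullet(T)\ne\emptyset\}.
\]
The set $Z_\bullet(T)$ is \emph{clean} if it is a submanifold whose tangent space, at each point, is the kernel of $d\Phi_T^\bullet-I$ on the tangent space of $\{p_\bullet=1\}$.
\end{Def}

\begin{Lem}\label{lem:contact}
The action $\oint\xi\,dx$ of the orbit through a point of $Z_\bullet(T)$ is $T$. If $Z_\bullet(T)$ is clean, the linearization at $(T,z)$ of the equations $p_\bullet(z)=1$, $\Phi^\bullet_t(z)=z$ has the solution space $\{0\}\times T_zZ_\bullet(T)$.
\end{Lem}

\begin{proof}
Put $\alpha=\xi\,dx$ for $\bullet=\psi,\psi e$, and $\alpha=\xi\,dx-d\sigma$ for $\bullet=e$. Homogeneity gives $\alpha(H_{p_\bullet})=p_\bullet$, so $\alpha$ is invariant under the flow and the action is $T$. Applying $\alpha$ to the linearized equation $(d\Phi_T^\bullet-I)\delta z+\delta t\,H_{p_\bullet}=0$ gives $\delta t=0$.
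\end{proof}

\begin{rem}\label{rem:corner}
The quotient of $\{p_{\psi e}=1\}$ by the dilations is the corner of the compactified phase space, and the induced flow is the one used in \cite{CD}. A periodic orbit of the induced flow lifts to a curve with $\Phi^{\psi e}_T(z)=D_uz$. It counts for $\cT_{\psi e}$ only if $u=1$. The distinction is essential: at a maximum of $\sigma$ on the corner, $H_{p_{\psi e}}$ is parallel to $H_\sigma$, so the induced flow always has stationary points.
\end{rem}

\section{Wave trace and Poisson relation for $SG$-classical operators}\label{sec:poisson}

Throughout, $P$ satisfies Assumptions \ref{A1}, $h=1/\lambda$, and $\widehat\varrho(t)=\int e^{-it\tau}\varrho(\tau)d\tau$ belongs to $C_c^\infty((-T_0,T_0))$ for a fixed $T_0$. For the inverse problem we need a weight $F\in L^{m_1,m_2}_\cl(M)$, with symbol $f$. We study, for $\lambda\to+\infty$,
\[
I_F(\lambda)=\Tr\big(F\varrho(\lambda-P)\big).
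\]
When $F$ is the identity, this is $I(\lambda)=\frac1{2\pi}\int e^{it\lambda}\widehat\varrho(t)w(t)dt$. All estimates below are uniform when $P$ and $F$ vary in smooth compact families and $P$ has fixed principal symbol.

\begin{Lem}\label{lem:ell}
Let $E_\lambda$ be a bounded family in $L^{m_1,m_2}$. Suppose that its symbols vanish where $|p-\lambda|<c\lambda$, up to a bounded family of smoothing operators. Then $E_\lambda\varrho(\lambda-P)=O(\lambda^{-\infty})$ in trace norm.
\end{Lem}

\begin{proof}
On the support of the symbols, $|p-\lambda|\ge c'(\lambda+\x\csi)$ for large $\lambda$. Dividing them by $\lambda-p$, we get
\[
E_\lambda=\lambda^{-1}E'_\lambda(\lambda-P)+E''_\lambda,
\]
where $E'_\lambda$ and $E''_\lambda$ satisfy the same hypothesis, with orders $(m_1,m_2)$ and $(m_1-1,m_2-1)$. After $N$ iterations, $E_\lambda\varrho(\lambda-P)$ is a sum of terms $\lambda^{-i}E_{ij}\varrho_i(\lambda-P)$ with $i+j=N$. Here $\varrho_i(\tau)=\tau^i\varrho(\tau)$, and $E_{ij}$ is bounded in $L^{m_1-j,m_2-j}$.

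Fix an integer $m\ge m_1,m_2$. Then $E_{ij}P^{j-m}$ is bounded on $L^2$, and the trace norm of $P^{m-j}\varrho_i(\lambda-P)$ is $O(\lambda^{m-j+n+1})$. The sum is thus $O(\lambda^{m+n+1-N})$.
\end{proof}

Fix $\theta\in C_c^\infty((1/2,2))$ equal to $1$ near $1$, and $\phi\in C_c^\infty((1,2))$ with $\int\phi(r)dr/r=1$. Given semiclassical operators $Q=Q^*$ and $X$ with compactly supported symbols, put
\[
J[Q,X]=\frac1{2\pi}\int\widehat\varrho(t)e^{it/h}\Tr\big(e^{-itQ/h}X\big)dt.
\]

\begin{Prop}\label{prop:red}
There are $\eps_0,K>0$, operators $Q_{\eps,h},X_{\eps,h}$ on $\mathcal C$, and operators $Q_h,X_h$ on $M$, all of this type and with symbols smooth in $h\ge0$ and $\eps\in[0,\eps_0]\times[0,K]$, with the following properties.
\begin{itemize}
\item[i)] $X_{\eps,h}$ has principal symbol $\phi(r)\theta(q_\eps)f^\eps$. The Weyl symbol of $Q_{\eps,h}$ is $q_\eps+O(h^2)$ near the trajectories which leave the support of $X_{\eps,h}$, for $|t|\le T_0$. In the same sense, $Q_h$ has principal symbol $p_\psi$.
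\item[ii)] With $J(h)=J[Q_h,X_h]$, $J(\eps,h)=J[Q_{\eps,h},X_{\eps,h}]$ and $\eps_2=h/\eps_1$,
\begin{equation}\label{eq:red}
I_F(\lambda)=\lambda^{m_1}J(h)+\int_{h/K}^{\eps_0}\eps_1^{-m_2}\eps_2^{-m_1}J(\eps,h)\,\frac{d\eps_1}{\eps_1}+O(\lambda^{-\infty}).
\end{equation}
\end{itemize}
\end{Prop}

\begin{proof}
1) Modulo a smoothing operator, write $F$ as a finite sum of left-quantized symbols in charts, with cut-offs homogeneous of degree zero on the ends. Multiply these symbols by $\theta(hp)$, which is bounded in $SG^{0,0}$, and call the result $X$. Lemma \ref{lem:ell}, applied to $F-X$, gives $I_F(\lambda)=\Tr(\varrho(\lambda-P)X)+O(\lambda^{-\infty})$. Now decompose
\[
X=\phi_0X+\int_0^{\eps_0}\phi(\eps_1r)X\,\frac{d\eps_1}{\eps_1},\qquad\phi_0\in C_c^\infty(M).
\]
By ellipticity the integrand vanishes for $\eps_1<h/K$, if $K$ is large. The remaining interval has logarithmic length $O(\log\lambda)$. It is therefore enough to treat each piece with a uniform error $O(h^\infty)$.

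2) When $h=\eps_1\eps_2$, the unitary dilation by the factor $\eps_1$ turns an operator with symbol $g$ into the semiclassical operator with symbol $g(x/\eps_1,\xi/\eps_2)$. It turns $\phi(\eps_1r)X$ into $\eps_1^{-m_2}\eps_2^{-m_1}X_{\eps,h}$, where we cut off the kernel to a compact set with an error $O(h^\infty)$.

Modulo a smoothing operator, write $P=\sum\psi_j\mathrm{Op}^w(p_j)\psi_j$ in charts. Here $\sum\psi_j^2=1$, the $\psi_j$ are homogeneous of degree zero on the ends, and the $p_j$ are real with $p_j-p$ classical of order $(-1,-1)$. The dilation turns $hP$ into the analogous sum with symbols $q_\eps+h^2(p_j-p)^\eps$.

By Lemma \ref{lem:scale}, the trajectories in i) stay in
\[
\Omega=\{e^{-C_0T_0}\le r\le2e^{C_0T_0},\ 1/2\le q_\eps\le2\}.
\]
For small $\eps_0$, this is a compact subset of the region in the variables $(\eps,x,\xi)$ where the rescaled symbols are smooth. Multiply the symbols by a real cut-off equal to $1$ near $\Omega$, and cut off the kernel symmetrically in $r$. This defines $Q_{\eps,h}$. The formulae for $Q_{\eps,h}$ and $X_{\eps,h}$ make sense for independent $\eps$ and $h$, and i) holds.

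3) Let $h=\eps_1\eps_2$, undo the dilation, and drop the indices. By Duhamel's formula,
\[
e^{-itP}X-e^{-itQ/h}X=-\frac ih\int_0^te^{-i(t-t')P}(hP-Q)e^{-it'Q/h}X\,dt'.
\]
Let $\Xi$ be a microlocal cut-off to a small neighbourhood of $\Omega$. By Egorov's theorem \cite{Zw}, the kernel of $(I-\Xi)e^{-it'Q/h}X$ is $O(h^\infty)$ in every Schwartz seminorm; the dilation costs only powers of $h$.

On the support of the symbol of $\Xi$ we have $\x\csi\asymp\lambda$, so $\lambda^N\Xi$ is bounded in $L^{N,N}$ for every $N$. The family $hP-Q$ is bounded in $L^{1,1}$, and its symbol is negligible near that support. Hence $(hP-Q)\Xi$ is smoothing and $O(h^\infty)$. The right-hand side of Duhamel's formula is thus $O(h^\infty)$ in trace norm.

4) The piece $\phi_0X$ is treated in the same way with no dilation, using $hp(x,\xi/h)=p_\psi+O(h)$.
\end{proof}

We next write $J(\eps,h)$ as a single oscillatory integral with a real phase which respects the dilations. This is the method of broken trajectories, see M.~Chaperon \cite{Cha}.

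\begin{Lem}\label{lem:phase}
For some $N$, and uniformly in $\eps$,
\[
J(\eps,h)=h^{-nN}\int_{\R\times(T^*\mathcal C)^N}e^{i\Psi_\eps/h}g_{\eps,h}+O(h^\infty),
\]
where the real phase $\Psi_\eps$ and the compactly supported density $g_{\eps,h}$ are smooth in all variables. Moreover:
\begin{itemize}
\item[i)] The critical points of $\Psi_\eps$ correspond to the pairs $(t,z)$ such that $q_\eps(z)=1$ and $z$ is fixed by the time $t$ flow of $q_\eps$. The critical value is the action, and the null space of the Hessian is the solution space of the linearized equations.
\item[ii)] $\Psi_\eps\circ D_u=\Psi_{(\eps_1/u,u\eps_2)}$, with $D_u$ acting on every factor $T^*\mathcal C$.
\item[iii)] A variation $\dot q$ of the Hamiltonian changes the phase, at a critical point, by minus the integral of $\dot q$ along the corresponding orbit.
\end{itemize}
The same representation, with property i), holds for $J(h)$ on $M$.
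\end{Lem}

\begin{proof}
Give $\mathcal C$ a product metric $ds^2+g_Y$. For small $t$ and $x$ near $y$, solve
\[
\partial_t\varphi+q_\eps(x,d_x\varphi)=0,\qquad\varphi(0,x,y,\eta)=\langle\eta,\exp_y^{-1}x\rangle,\quad\eta\in T_y^*\mathcal C.
\]
Microlocally near $\Omega$, the usual short time parametrix gives $e^{-itQ/h}$ a kernel $(2\pi h)^{-n}\int e^{i\varphi/h}g\,d\eta$, with $g$ smooth in all parameters \cite{GS,Zw}. Write $e^{-itQ/h}$ as a product of $N$ such factors and take the trace. This gives the representation, with
\[
\Psi_\eps=t+\sum_{j\in\Z/N\Z}\varphi(t/N,y_{j+1},y_j,\eta_j).
\]
The equation $\partial_{\eta_j}\Psi_\eps=0$ says that the trajectory from $(y_j,\eta_j)$ lies over $y_{j+1}$ at time $t/N$; then $\varphi=\int(\xi\,dx-q_\eps dt)$ along it. The equations $\partial_{y_j}\Psi_\eps=0$ match the momenta, and $\partial_t\Psi_\eps=0$ fixes the energy. Since $\varphi$ is a non-degenerate phase function for the graph of the flow, the same holds for the linearized equations. This proves i).

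Property ii) follows from \eqref{eq:equiv}, because the dilations are isometries. For iii), differentiate the eikonal equation: along the characteristics, the variation of $\varphi$ has derivative $-\dot q$.
\end{proof}

\begin{Thm}\label{thm:poisson}
Let $P$ satisfy Assumptions \ref{A1}. Then
\[
\singsupp w\subset\{0\}\cup\cT_\psi\cup\cT_e\cup\cT_{\psi e}.
\]
\end{Thm}

\begin{proof}
Let $t_0$ lie outside this set, and take $T_0>|t_0|$. By \eqref{eq:faces} and Lemma \ref{lem:phase}, the phase $\Psi_\eps$ has no critical point with $t=t_0$ when $\eps_1\eps_2=0$. By compactness, it has none on the support of the amplitude when $t$ is near $t_0$ and $\eps_1\eps_2$ is small. The same holds for the phase of $J(h)$.

If $\widehat\varrho$ is supported near $t_0$, integration by parts and \eqref{eq:red} give $I(\lambda)=O(\lambda^{-\infty})$ for $\lambda\to+\infty$. For $\lambda\to-\infty$ rapid decay is obvious. Hence $\widehat\varrho\,w$ is smooth.
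\end{proof}

\section{Trace formula for $SG$-classical operators on manifolds with ends}\label{sec:trace}

We recall the clean semiclassical trace formula \cite{DG,Mei,GS}. Suppose that the closed orbits of energy $1$ which are relevant to $J[Q,X]$ fill a connected clean manifold $Z$ of dimension $d$, with period and action $T$. Then
\begin{equation}\label{eq:DG}
J[Q,X]\sim(2\pi h)^{\frac{1-d}2}e^{iT/h}\sum_{j\ge0}c_jh^j.
\end{equation}
If the subprincipal symbol of $Q$ vanishes and $X$ has principal symbol $x_0$, then
\begin{equation}\label{eq:c0}
c_0=\frac{\widehat\varrho(T)}{2\pi}\,e^{i\pi\nu/4}\int_Zx_0\,d\mu.
\end{equation}
The Maslov index $\nu\in\Z$ and the positive smooth density $\mu$ are determined by the flow. For an isolated orbit with linear Poincar\'e map $\Pi$, one has $d\mu=|\det(I-\Pi)|^{-1/2}dt$.

A component $Z$ of a clean set $Z_{\psi e}(T)$ is invariant under the dilations, and so is its density $\mu$. Thus $Z=\{D_uz\colon u>0,\ z\in Z_0\}$, where $Z_0=Z\cap\{r=1\}$ is compact, and $d\mu=\frac{du}u\,d\mu_0$. There are finitely many components.

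\begin{Thm}\label{thm:trace}
Let $P$ satisfy Assumptions \ref{A1}, let $F\in L^{m_1,m_2}_\cl(M)$, and let $T\ne0$ be such that $Z_\psi(T)$, $Z_e(T)$, $Z_{\psi e}(T)$ are clean or empty. Fix a small $\delta>0$. If $\widehat\varrho$ is supported close enough to $T$, then
\[
I_F(\lambda)=I_\psi(\lambda)+I_e(\lambda)+\sum_ZI_Z(\lambda)+O(\lambda^{-\infty}).
\]
Here $I_\psi$ is a finite sum of terms $\lambda^{m_1+(d'-1)/2}e^{iT\lambda}$ times classical symbols of order $0$ in $\lambda$, where $d'$ is the dimension of a component of $Z_\psi(T)$. The same holds for $I_e$, with $m_2$ and $Z_e(T)$. A component $Z$ of $Z_{\psi e}(T)$, of dimension $d$, contributes
\begin{equation}\label{eq:main}
I_Z(\lambda)=\Big(\frac\lambda{2\pi}\Big)^{\frac{d-1}2}\int_0^\infty\!\!\int_{Z_0}e^{i\lambda S(\rho,z)}\rho_1^{-m_2}\rho_2^{-m_1}A(\rho,z)\,d\mu_0(z)\,\frac{d\rho_1}{\rho_1},
\end{equation}
where $\rho=(\rho_1,\rho_2)$ and $\rho_1\rho_2=1/\lambda$. The functions $S$ and $A$ are smooth on $[0,\delta)^2\times Z_0$ and independent of $\lambda$. The phase $S$ is real and depends only on $p$, the amplitude $A$ has compact support, and
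\[
S(0,z)=T,\qquad A(0,z)=\frac{\widehat\varrho(T)}{2\pi}\,e^{i\pi\nu/4}f_{\psi e}(z).
\]
\end{Thm}

\begin{proof}
Take $\chi\in C_c^\infty([0,\infty))$ equal to $1$ near $0$ and with small support. Split the integral in \eqref{eq:red} by means of $\chi(\eps_1)\chi(\eps_2)$.

1) \emph{Reduction to $Z$.} By Lemmas \ref{lem:contact} and \ref{lem:phase}, each component $Z$ is a non-degenerate critical manifold of $\Psi_0$. By compactness, $\Psi_0$ has no other critical points on the support of the amplitude with $t$ near $T$. So, for small $\eps$, the complement of a neighbourhood of these manifolds contributes $O(h^\infty)$ to $J(\eps,h)$.

The dilations act freely and properly, so $Z$ has an invariant tubular neighbourhood. For small $\eps$, and $z$ in a compact part of $Z$, the restriction of $\Psi_\eps$ to the normal fibre over $z$ has a unique critical point near $z$, which is non-degenerate. Let $S(\eps,z)$ be the critical value. It is smooth, $S(0,z)=T$, and
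\begin{equation}\label{eq:Sequiv}
S(\eps,D_uz)=S\big((\eps_1/u,u\eps_2),z\big).
\end{equation}
The critical points of $S(\eps,\cdot)$ correspond to those of $\Psi_\eps$ near $Z$.

The fibres have dimension $2nN+1-d$. Stationary phase along them, followed by Borel summation in $h$, shows that $Z$ contributes to $J(\eps,h)$ the term
\[
(2\pi h)^{\frac{1-d}2}\int_Ze^{iS(\eps,z)/h}B(\eps,h,z)\,d\mu(z)+O(h^\infty).
\]
Here $B$ is smooth up to $h=0$ and supported in a fixed compact subset of $Z$. Since \eqref{eq:c0} holds for every $X$, Proposition \ref{prop:red} i) gives
\[
B(0,0,z)=\frac{\widehat\varrho(T)}{2\pi}e^{i\pi\nu/4}\phi(r(z))f_{\psi e}(z).
\]

2) \emph{Integration over the scales.} Insert this term into \eqref{eq:red}, with the factor $\chi(\eps_1)\chi(\eps_2)$. Write the points of $Z$ as $D_uz$ with $z\in Z_0$, and substitute $\rho=(\eps_1/u,u\eps_2)$. By \eqref{eq:Sequiv} we obtain \eqref{eq:main}, with
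\[
A(\rho,z)=\int u^{m_1-m_2}\chi(u\rho_1)\chi(\rho_2/u)\,B\big((u\rho_1,\rho_2/u),\rho_1\rho_2,D_uz\big)\frac{du}u.
\]
As $u$ ranges over a compact set, $A$ is smooth, and it is supported in $[0,\delta)^2\times Z_0$ if the support of $\chi$ is small. Its value at $\rho=0$ follows from $f_{\psi e}\circ D_u=u^{m_2-m_1}f_{\psi e}$ and $\int\phi\,du/u=1$.

3) \emph{The two faces.} For small $h$, what remains of \eqref{eq:red} consists of $\lambda^{m_1}J(h)$ and two integrals. In the first, $\eps_1$ stays in a compact subset of $(0,\infty)$ and $\eps_2=h/\eps_1$. By \eqref{eq:faces}, $Q_{\eps,h}$ is then an ordinary semiclassical operator whose principal symbol is a dilate of $p_\psi$. In the second, the roles of $\eps_1$ and $\eps_2$ are exchanged, and the principal symbol is a dilate of $p_e$.

All these traces are localized in compact sets. If $\widehat\varrho$ is supported close enough to $T$, cleanness excludes periods other than $T$ on those sets. Now \eqref{eq:DG} gives $I_\psi$ and $I_e$.
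\end{proof}

\begin{rem}
The same proof applies to $T=0$, with $Z=\{p_{\psi e}=1\}$ and $S=0$. For $F=I$ the integral in $\rho_1$ then produces $\log\lambda$, and $(2\pi)^{-n}\mu_0(Z_0)$ is the Wodzicki residue $\TR(P^{-n})$ of \cite{BC}. At a non-zero period the phase $S$ changes this picture.
\end{rem}

To evaluate \eqref{eq:main} we need the first terms of $S$. Given integers $k,l\ge1$, define on $Z$
\[
a=\int_0^Tp_{1,1-k}\circ\Phi_t^{\psi e}\,dt,\qquad b=\int_0^Tp_{1-l,1}\circ\Phi_t^{\psi e}\,dt,\qquad c=\int_0^Tp_{0,0}\circ\Phi_t^{\psi e}\,dt.
\]
These functions are constant along the orbits, and $a\circ D_u=u^{-k}a$, $b\circ D_u=u^lb$.

\begin{Ass}\label{A2}
\begin{enumerate}
\item Near $Z$, $p_{1,1-i}=0$ for $0<i<k$ and $p_{1-j,1}=0$ for $0<j<l$;
\item $a$ and $b$ do not vanish on $Z$.
\end{enumerate}
\end{Ass}

The first condition is empty when $k=l=1$.

\begin{Lem}\label{lem:S}
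Under Assumptions \ref{A2},
\[
S(\rho,z)=T-\rho_1^k\,\tilde a(\rho_1,z)-\rho_2^l\,\tilde b(\rho_2,z)-\rho_1\rho_2\,\tilde c(\rho,z),
\]
with smooth functions such that $\tilde a(0,\cdot)=a$ and $\tilde b(0,\cdot)=b$. If $k,l\ge2$, then also $\tilde c(0,\cdot)=c$.
\end{Lem}

\begin{proof}
We have $q_{(\rho_1,0)}=p_{\psi e}+\rho_1^kp_{1,1-k}+O(\rho_1^{k+1})$. To first order in a perturbation, a non-degenerate critical value changes by the value of the perturbation at the unperturbed critical point. Lemma \ref{lem:phase} iii) thus gives $S((\rho_1,0),z)=T-a(z)\rho_1^k+O(\rho_1^{k+1})$, and similarly for $\rho_2$. The function $S(\rho,z)-S((\rho_1,0),z)-S((0,\rho_2),z)+T$ vanishes on both axes, so it is a smooth multiple of $\rho_1\rho_2$.

If $k,l\ge2$, then $q_\rho=p_{\psi e}+O(|\rho|^2)$. First order perturbation theory then gives all the quadratic terms of $S$, and the coefficient of $\rho_1\rho_2$ in $q_\rho$ is $p_{0,0}$.
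\end{proof}

Below, roots and logarithms are the principal ones, $\gamma_E$ is Euler's constant, and
\[
C_Z=\frac{\widehat\varrho(T)}{2\pi}\,e^{i\pi\nu/4}(2\pi)^{\frac{1-d}2}.
\]

\begin{Thm}\label{thm:asym}
In the situation of Theorem \ref{thm:trace}, let $Z$ satisfy Assumptions \ref{A2}. Then, for some $\delta'>0$, the following holds.
\begin{itemize}
\item[i)] If $\frac1k+\frac1l<1$ and $F=I$, then
\begin{align*}
I_Z(\lambda)=\lambda^{\frac{d-1}2}e^{iT\lambda}\Big\{C_Z\int_{Z_0}e^{-ic}\Big[&\Big(1-\frac1k-\frac1l\Big)\log\lambda-\frac{\gamma_E+\log(ia)}k\\
&-\frac{\gamma_E+\log(ib)}l\Big]d\mu_0+O(\lambda^{-\delta'})\Big\}.
\end{align*}
\item[ii)] If $k=l=2$ and $\beta=\frac{m_1-m_2}2$, then
\begin{align*}
I_Z(\lambda)=\lambda^{\frac{d-1+m_1+m_2}2}e^{iT\lambda}\Big\{C_Z\int_{Z_0}f_{\psi e}\,e^{-ic}\Big(\frac{\sqrt{ib}}{\sqrt{ia}}\Big)^\beta K_\beta\big(2\sqrt{ia}\sqrt{ib}\big)d\mu_0\\
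+O(\lambda^{-\delta'})\Big\}.
\end{align*}
\item[iii)] Let $\min\{k,l\}=1$ and $F=I$. If $ab<0$, then $I_Z(\lambda)=O(\lambda^{-\infty})$. If $ab>0$ and $d=2$, then $\omega=\sgn(a)|ka|^{\frac l{k+l}}|lb|^{\frac k{k+l}}$ is constant on $Z$, and
\[
I_Z(\lambda)=\lambda^{\frac12-\frac1{2(k+l)}}e^{i\mathcal A(\lambda)}\Big\{C_Z\,\mu_0(Z_0)\sqrt{\frac{2\pi}{(k+l)|\omega|}}\;e^{-\frac{i\pi}4\sgn\omega}+O(\lambda^{-\delta'})\Big\}.
\]
Here $\mathcal A(\lambda)$ is the action of a closed orbit of $p$ of energy $\lambda$, and
\[
\mathcal A(\lambda)=T\lambda-\Big(\frac1k+\frac1l\Big)\omega\,\lambda^{\frac1{k+l}}+\mathrm{const}+o(1).
\]
\end{itemize}
\end{Thm}

\begin{proof}
Put $\kappa=\lambda^{-1/(k+l)}$ and $\Lambda=\kappa^{kl-k-l}$, and substitute $\rho_1=\kappa^lv$, $\rho_2=\kappa^k/v$. By Lemma \ref{lem:S},
\[
\lambda(T-S)=\Theta+\tilde c,\qquad\Theta=\Lambda\big(\tilde a\,v^k+\tilde b\,v^{-l}\big).
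\]
Let $E=\Lambda(v^k+v^{-l})$. All the derivatives $(v\partial_v)^j$ of $\Theta$ are $O(E)$, and those of $Ae^{-i\tilde c}$ are bounded. Moreover,
\[
v\partial_v\Theta=\Lambda\big(ka\,v^k(1+O(\rho_1))-lb\,v^{-l}(1+O(\rho_2))\big).
\]
So, for small $\delta$, we have $|v\partial_v\Theta|\ge C^{-1}E$ for all $v$ if $ab<0$, and for $v\notin[1/C,C]$ if $ab>0$. In these regions each integration by parts gains a factor $E^{-1}$.

1) \emph{The case $k,l\ge2$.} Here $\Lambda\le1$. In case ii), the weight in \eqref{eq:main} is $\lambda^{(m_1+m_2)/2}v^{2\beta}$, and $v^{2\beta}$ is bounded by a power of $E$. In case i), set $\beta=0$. We compare the integral in $v$ with the oscillatory integral
\[
\mathcal K=\int_0^\infty v^{2\beta}e^{-i\Lambda(av^k+bv^{-l})}\frac{dv}v.
\]
Insert a smooth cut-off in $E/R$, where $R=\lambda^{\delta_0}$. The region $E\ge R$ contributes $O(R^{-\infty})$ to both integrals. In the region $E\le2R$ we have $\rho_1\le(2R/\lambda)^{1/k}$ and $\rho_2\le(2R/\lambda)^{1/l}$. Replacing $\tilde a,\tilde b,\tilde c,A$ there by their values at $\rho=0$ costs $O(R^{C}\lambda^{-1/\max\{k,l\}}\log\lambda)$. For small $\delta_0$, the integral in $v$ is therefore
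\[
A(0,z)e^{-ic(z)}\mathcal K+O(\lambda^{-\delta'}),
\]
uniformly in $z$.

If $k=l=2$, then $\Lambda=1$. We use the formula
\[
\int_0^\infty v^{2\beta}e^{-\zeta_1v^2-\zeta_2v^{-2}}\frac{dv}v=\Big(\frac{\sqrt{\zeta_2}}{\sqrt{\zeta_1}}\Big)^\beta K_\beta\big(2\sqrt{\zeta_1}\sqrt{\zeta_2}\big),\qquad\mathrm{Re}\,\zeta_j>0,
\]
see \cite{Wa}. Integration by parts justifies the limit $(\zeta_1,\zeta_2)\to(ia,ib)$, and this proves ii).

If $\frac1k+\frac1l<1$, then $\Lambda$ is a negative power of $\lambda$. On $v\ge1$ we can drop the term $\Lambda bv^{-l}$ with an error $O(\Lambda)$, and
\[
\int_1^\infty e^{-i\Lambda av^k}\frac{dv}v=-\frac{\gamma_E+\log(i\Lambda a)}k+O(\Lambda).
\]
The interval $v\le1$ is symmetric. Since $-(\frac1k+\frac1l)\log\Lambda=(1-\frac1k-\frac1l)\log\lambda$, this proves i).

2) \emph{The case $\min\{k,l\}=1$.} Now $\Lambda=1/\kappa\to\infty$ and $E\ge\Lambda$. If $ab<0$, integration by parts gives $O(\lambda^{-\infty})$. If $ab>0$, it reduces the integral to a compact interval of values of $v$. There
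\[
\lambda(T-S)=\kappa^{-1}\Gamma(\kappa,v,z),\qquad\Gamma(0,v,z)=av^k+bv^{-l},
\]
with $\Gamma$ smooth. The function $\Gamma(0,\cdot,z)$ has one critical point, at which $kav^k=lbv^{-l}=\omega$. Its critical value is $(\frac1k+\frac1l)\omega$, and $(v\partial_v)^2\Gamma=(k+l)\omega$ there. For small $\kappa$ the critical point remains unique, with a smooth critical value $\Gamma_*(\kappa,z)$. By stationary phase, the integral in $v$ is
\[
e^{iT\lambda-i\Gamma_*(\kappa,z)/\kappa}\,\kappa^{1/2}\Big\{A(0,z)\sqrt{\frac{2\pi}{(k+l)|\omega|}}\,e^{-\frac{i\pi}4\sgn\omega}+O(\kappa)\Big\}.
\]

Let $d=2$. A closed orbit cannot be tangent to the dilations, so $Z$ consists of the dilates of one orbit, and $Z_0$ is a circle. The function $\omega$ is invariant under both the flow and the dilations, hence constant.

It remains to show that $\Gamma_*$ does not depend on $z$. Put $\eps=(\kappa^l,\kappa^k)$, so that $S(\rho,z)=S(\eps,D_{1/v}z)$ by \eqref{eq:Sequiv}. A critical point of $\Gamma_*(\kappa,\cdot)$ on $Z_0$ gives a critical point of $S(\eps,\cdot)$, hence a closed orbit of $q_\eps$. Every point of this orbit is a critical point of $\Psi_\eps$, with the same critical value. The orbit is uniformly close to an orbit in $Z$, so its projection to $Z_0$ has non-zero degree and is onto. By the uniqueness of the critical point in $v$, $\Gamma_*(\kappa,\cdot)$ is constant.

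Undoing the scaling, $T\lambda-\Gamma_*/\kappa$ is the action of a closed orbit of $p$ of energy $\lambda$. Integration over $Z_0$ and Taylor expansion of $\Gamma_*$ complete the proof.
\end{proof}

\begin{rem}
Both alternatives in iii) occur. On $\R^2$, take $p=\x\csi+\alpha_1\csi+\alpha_2\x$ with $0<|\alpha_j|<1$. The closed orbits of $p_{\psi e}=|x||\xi|$ are circles, with $d=2$, $k=l=1$, $a=\alpha_1T$ and $b=\alpha_2T$. They are visible exactly when $\alpha_1\alpha_2>0$.

Case ii) with $ab<0$ shows the opposite phenomenon. There $S$ has no critical point on the curves $\rho_1\rho_2=1/\lambda$, so $p$ has no closed orbit near $Z$ with period near $T$. Nevertheless $I_Z$ has the full order $\lambda^{(d-1)/2}$ when $F=I$, $c=0$ and $\widehat\varrho(T)\ne0$, because $K_0>0$ on the positive axis.
\end{rem}

\section{Model operator and inverse spectral problem on manifolds with ends}\label{sec:inverse}

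In both applications $p_{\psi e}=(\sigma^2+|\eta|_g^2)^{1/2}$, where $g$ is a metric on $Y$ and $(\sigma,\eta)$ are the variables dual to $(s,y)$.

\begin{Lem}\label{lem:cyl}
For this symbol, the closed orbits are the closed geodesics of the sections $\{s\}\times Y$. If $T>0$ and the fixed point set of the geodesic flow of $Y$ at time $T$ is clean, with density $\mu_Y$ and index $\nu_Y$, then $Z_{\psi e}(T)$ is clean, and
\[
d\mu_0=T^{-1/2}d\mu_Y,\qquad e^{i\pi\nu/4}=e^{-i\pi/4}e^{i\pi\nu_Y/4}.
\]
\end{Lem}

\begin{proof}
On the energy level, $\dot s=\sigma$ and $\dot\sigma=0$. So $\sigma=0$ on closed orbits, and $\delta\sigma=0$ on the kernel of $d\Phi^{\psi e}_T-I$. This gives the first two assertions.

We can compute $\mu$ and $\nu$ from the operator $(D_s^2+\Delta_Y)^{1/2}$. After a Fourier transform in $s$, its trace per unit length is the integral, with respect to $d\sigma/(2\pi h)$, of traces on $Y$ with actions $T\sqrt{1-\sigma^2}$. Stationary phase at $\sigma=0$ produces the factor $(2\pi hT)^{-1/2}e^{-i\pi/4}$.
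\end{proof}

\begin{Thm}\label{thm:model}
Let $n\ge2$, and let $P$ on $\R^n$ satisfy Assumptions \ref{A1} with $p=\x\csi$; for instance, $P=\x^{1/2}\langle D\rangle\x^{1/2}$. Then $\singsupp w=2\pi\Z$. If $\widehat\varrho$ is supported near $T=2\pi j$, $j\ge1$, then
\[
I(\lambda)=\widehat\varrho(T)\,\frac{2(-1)^{jn}e^{-i\pi/4}}{(n-2)!\,\sqrt{2\pi T}}\,K_0(iT)\,\lambda^{n-\frac32}e^{iT\lambda}+O(\lambda^{n-\frac32-\delta'}).
\]
\end{Thm}

\begin{proof}
Along the flow of $p_\psi=\x|\xi|$ we have $\dot\sigma=|\xi|/\x>0$, so $\cT_\psi=\emptyset$. Likewise $\cT_e=\emptyset$. The symbol $p_{\psi e}=|x||\xi|$ corresponds to the round sphere, so $\cT_{\psi e}=2\pi\Z\setminus\{0\}$ and $d=2n-2$. Since
\[
\x\csi=|x||\xi|+\frac{|\xi|}{2|x|}+\frac{|x|}{2|\xi|}+\cdots,
\]
we have $k=l=2$, with $a=b=T/2$ and $c=0$ on $Z_0$.

The square root of the Laplacian of $\mathbb S^{n-1}$ has eigenvalues $\ell+\frac{n-2}2+O(\ell^{-1})$, with multiplicities asymptotic to $2\ell^{n-2}/(n-2)!$. By Poisson summation, the leading term of its trace formula at $T$ is $\widehat\varrho(T)\frac{2(-1)^{jn}}{(n-2)!}\lambda^{n-2}e^{iT\lambda}$. Lemma \ref{lem:cyl} and Theorem \ref{thm:asym} ii) give the formula.

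For real $\beta$, the function $K_\beta$ has no zeros in $\{\mathrm{Re}\,\zeta\ge0\}\setminus\{0\}$ \cite[\S15.7]{Wa}. So $w$ is singular at each $2\pi j$, and also at $-2\pi j$ because $w(-t)=\overline{w(t)}$. Theorem \ref{thm:poisson} excludes any other non-zero singularity.
\end{proof}

We turn to the inverse problem. Let $n\ge3$, and let $G$ be a Riemannian metric on $M$ with non-negative Laplacian $\Delta_G$.

\begin{Ass}\label{A3}
\begin{enumerate}
\item On the ends, $G=ds^2+g+r^{-2}g'+r^{-3}g''$, where $g,g'$ are symmetric tensors on $Y$, and $g''$ is a family of such tensors, smooth in $1/r$ up to $0$;
\item $g$ is a metric of negative sectional curvature, and distinct unoriented closed geodesics of $(Y,g)$, iterates included, have distinct lengths;
\item $g'$ is definite on each component of $Y$;
\item no closed geodesic of $(M,G)$ has the length of a closed geodesic of $(Y,g)$.
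\end{enumerate}
\end{Ass}

For an example, take a closed negatively curved manifold $(Y_0,g_0)$ with simple length spectrum, and
\[
M=\R\times Y_0,\qquad G=d\tau^2+(c_0+\tanh\tau)^2g_0,\qquad r=e^{|\tau|}\text{ on the ends}.
\]
This metric has no closed geodesics, and Assumptions \ref{A3} hold for all but countably many $c_0>1$.

We call $V\in C^\infty(M)$ \emph{confining} if $V>0$ and, on the ends, $r^{-2}V$ is smooth in $(1/r,y)$ and positive up to $1/r=0$. Thus
\[
V\sim\sum_{j\ge0}r^{2-j}V_j(y),\qquad V_0>0.
\]

\begin{Thm}\label{thm:inverse}
Let $G$ satisfy Assumptions \ref{A3}, and let $V,\widetilde V$ be confining. If $\Delta_G+V$ and $\Delta_G+\widetilde V$ have the same eigenvalues, counted with multiplicity, then $V_j=\widetilde V_j$ for every $j$. In particular, $V=\widetilde V$ if both potentials are real analytic on $M$ and $r^{-2}V$, $r^{-2}\widetilde V$ are real analytic up to the boundary.
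\end{Thm}

\begin{proof}
1) On half-densities, $\Delta_G+V$ is an elliptic element of $L^{2,2}_\cl(M)$, with Weyl symbol $|\xi|_G^2+V$ modulo $SG^{0,0}$. Hence $P=(\Delta_G+V)^{1/2}$ satisfies Assumptions \ref{A1}, with $p=(|\xi|_G^2+V)^{1/2}$.

The flow of $p_\psi$ is the geodesic flow of $G$. Along the flow of $p_e=(\sigma^2+|\eta|_g^2+r^2V_0)^{1/2}$ we have $\dot\sigma<0$, so $\cT_e=\emptyset$.

Let $\gamma$ be a primitive closed geodesic of $Y$, of length $T$, and take $\widehat\varrho$ supported near $T$ with $\widehat\varrho(T)\ne0$. By Assumptions \ref{A3} and Lemma \ref{lem:cyl}, $Z_\psi(T)$ is empty, and $Z_{\psi e}(T)$ is clean. It has two components, with $d=2$, given by the two orientations of $\gamma$. Expanding $p$, we find $k=l=2$ and, on $Z_0$,
\[
a=-\frac12\int_\gamma g'(\dot\gamma,\dot\gamma)\ne0,\qquad b=\frac12\int_\gamma V_0>0,\qquad c=0.
\]
The two orientations have the same Morse index and the same value of $|\det(I-\Pi)|$. They therefore contribute equally, and $\mu_0$ is a constant multiple of arc length.

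We shall use the following theorem of \cite{GK,CS}: on a closed manifold of negative curvature, a smooth function whose integrals over all closed geodesics vanish is zero.

2) By Theorem \ref{thm:asym} ii), the limit of $\lambda^{-1/2}e^{-iT\lambda}I(\lambda)$ is $K_0(2\sqrt{ia}\sqrt{ib})$ times a non-zero constant independent of $V$. If $a<0$, this Bessel factor is $K_0(2\sqrt{|a|b})$, which is strictly decreasing in $b$. If $a>0$, its modulus is $\frac\pi2|H_0^{(2)}(2\sqrt{ab})|$, which is strictly decreasing by Nicholson's formula \cite[\S13.74]{Wa}. In either case the spectrum determines $b$. Thus $\int_\gamma(\widetilde V_0-V_0)=0$ for every $\gamma$, and $\widetilde V_0=V_0$.

3) Let $j\ge1$, and suppose that $\widetilde V_i=V_i$ for $i<j$. Put $W=\widetilde V_j-V_j$ and
\[
P_\vartheta=\big(\Delta_G+V+\vartheta(\widetilde V-V)\big)^{1/2},\qquad0\le\vartheta\le1.
\]
These operators have the same principal symbol and the same $a,b,c$. First order perturbation theory for the eigenvalues, together with isospectrality, gives
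\begin{align*}
0&=\Tr\varrho(\lambda-P_1)-\Tr\varrho(\lambda-P_0)\\
&=-\frac12\int_0^1\Tr\big(F_\vartheta\,\varrho'(\lambda-P_\vartheta)\big)d\vartheta,\qquad F_\vartheta=(\widetilde V-V)P_\vartheta^{-1}.
\end{align*}
The operator $F_\vartheta$ is classical of order $(-1,1-j)$, and its $\psi e$-symbol equals $W$ on $Z_0$. Also $\widehat{\varrho'}(T)=iT\widehat\varrho(T)\ne0$. Theorem \ref{thm:asym} ii), which is uniform in $\vartheta$, turns the last identity into
\[
0=\lambda^{\frac{1-j}2}e^{iT\lambda}\Big\{C\,K_{\frac j2-1}\big(2\sqrt{ia}\sqrt{ib}\big)\int_\gamma W+o(1)\Big\},\qquad C\ne0.
\]
The argument of the Bessel function is non-zero and has non-negative real part, so this factor does not vanish. Hence $\int_\gamma W=0$ for every $\gamma$, and $W=0$.

By induction, all the coefficients agree. In the analytic case the potentials then agree near the boundary, and hence on all of $M$.
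\end{proof}

\end{document}
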